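# Rate of convergence and universality for planar loop-soup clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lupu proved that the outer boundaries of the outermost clusters of the random walk loop soup on the square-lattice half-plane converge to CLE in Hausdorff distance, for every intensity $\alpha\le 1/2$. We strengthen this theorem in three ways. We prove a rate of convergence, polynomial for $\alpha<1/2$ and a power of $1/\log n$ for $\alpha=1/2$. We prove convergence on every sequence of planar networks whose random walk converges to Brownian motion. Finally, all clusters converge together with the paths they contain, and the outermost boundaries converge as curves.

## 1. Introduction

### 1.1 Known results

Fix $\alpha\in(0,1/2]$ and define $\kappa\in(8/3,4]$ by $2\alpha=(3\kappa-8)(6-\kappa)/(2\kappa)$. Sheffield and Werner [SW] showed that the outer boundaries of the outermost clusters of the Brownian loop soup of intensity $\alpha$ are Jordan curves forming a $\mathrm{CLE}_\kappa$.

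On $\mathbb Z^2$, Lawler and Trujillo Ferreras [LT] coupled individual random walk loops with Brownian loops. Qian [Q] extended this to all polynomial scales. Van de Brug, Camia and Lis [BCL] proved convergence to CLE when small loops are discarded, and Lupu [L2] removed this cutoff in the half-plane. Aru, Lupu and Sepúlveda treated other domains [ALS1] and, at $\alpha=1/2$, the sign clusters of the free field [ALS2].

These results on clusters are qualitative, concern the square lattice, and use the Hausdorff distance. Gao, Nolin and Qian [GNQ] proved arm estimates for the discrete soup and point out that no rate of convergence is known.

On general planar graphs, Pang [Pa] proved convergence of individual loops, but not of clusters. That result assumes an invariance principle, bounded density and a uniform crossing estimate, and allows non-reversible walks.

### 1.2 Definitions

A *network* is a connected graph with positive conductances, drawn in the plane without crossings. Its edges are polygonal, and each bounded set meets finitely many of them. We identify it with its cable (metric) graph and write $X$ for the cable Brownian motion.

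We use three loop soups of intensity $\alpha$, normalised as in [L2]: the *Brownian soup*, the *cable soup*, and the *discrete soup*. The last has intensity $\alpha\mu$, where $\mu$ gives a rooted $k$-step loop the product of its transition probabilities divided by $k$. Discrete loops are viewed as plane curves. They are the nontrivial *skeletons* of the cable loops, obtained by keeping only complete edge traversals. The soup *in $D$* consists of the loops contained in $D$. The distance between curves is the uniform distance up to reparametrisation.

A *chain* is a finite sequence of loops in which consecutive loops intersect. Chains define the clusters. We identify a chain or cluster with the union of its loops. A *closed path in a cluster* is a continuous map from the circle into a chain of that cluster.

For clusters $\mathcal C,\mathcal C'$, let $d(\mathcal C,\mathcal C')$ be the infimum of the $r$ such that every closed path in either one is uniformly within $r$ of a closed path in the other.

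For loop collections $\mathcal L,\mathcal L'$, let $\mathbf d(\mathcal L,\mathcal L')$ be the infimum of the $r$ for which there is a partial bijection between their clusters such that:

- partners satisfy $d\le r$;
- clusters without a partner have diameter at most $2r$.

This satisfies the triangle inequality. It involves all clusters, outermost or not. It controls the Hausdorff distance between partners and between their outer boundaries (Lemma 6.1).

### 1.3 New results

For $n\ge2$ put
$$\Delta_n=\begin{cases}Cn^{-c}&\text{if }\alpha<1/2,\\ C(\log n)^{-c}&\text{if }\alpha=1/2.\end{cases}$$

**Theorem A (rate).** *There are $C,c>0$, depending only on $\alpha$, with the following property. Let $D\subset B(0,1)$ be a simply connected domain, and let $\mathcal L_n$ be the discrete or cable soup on $n^{-1}\mathbb Z^2$ in $D$. Then $\mathcal L_n$ can be coupled with the Brownian soup $\mathcal B$ in $D$ so that $\mathbf d(\mathcal L_n,\mathcal B)\le\Delta_n$ outside an event of probability at most $\Delta_n$.*

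This gives a quantitative form of the main theorem of [L2]. The *contour* around $z$ is the outer boundary of the outermost cluster containing or surrounding $z$.

**Corollary B.** *Let $z_1,\dots,z_j$ lie in the upper half-plane $\mathbb H$. The discrete or cable soup on $n^{-1}\mathbb Z^2$ in $\mathbb H$ can be coupled with $\mathrm{CLE}_\kappa$ so that, with probability at least $1-\Delta_n$:*

- *the same pairs of points share a contour in both models;*
- *the two contours around each $z_i$ are within Hausdorff distance $\Delta_n$.*

*Here the constants in $\Delta_n$ may also depend on the points.*

Networks $G_n$ satisfy the *invariance principle* (IP) if two conditions hold. First, on compact sets the vertices become dense and the edge diameters tend to $0$ uniformly. Second, whenever vertices $x_n$ converge to $x$ and $R>|x|$, the walk from $x_n$ stopped on leaving $B(0,R)$ converges in law, as a curve, to Brownian motion from $x$ stopped likewise.

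**Theorem C (universality).** *Assume (IP). Let $D$ be a bounded simply connected domain and $\mathcal L_n$ the discrete or cable soup on $G_n$ in $D$. There are couplings with the Brownian soup $\mathcal B$ in $D$ such that, for each $\xi>0$, with probability tending to one:*

1. *$\mathbf d(\mathcal L_n,\mathcal B)\le\xi$;*
2. *the outer boundaries of the outermost clusters of $\mathcal L_n$ and $\mathcal B$ can be paired so that partners are within $\xi$ as curves, leaving out only curves of diameter less than $\xi$.*

No bound on degrees, conductances or vertex density is assumed. For example, every doubly periodic network satisfies (IP) after a linear map and rescaling. See [GMS] for invariance principles on random networks.

We do not optimise the exponents, and we prove no matching lower bounds.

### 1.4 Method and tools

Let $K$ be a cluster built only from loops of diameter at least $\varepsilon$. Given $K$, the loops avoiding $K$ form a full loop soup. If smaller loops attach something distant to $K$, a cluster of this soup must come within $\varepsilon$ of $K$. It therefore suffices to show that clusters stay away from an arbitrary rough boundary. We deduce this from Lupu's exact connection formula and electrical estimates, without any SLE computation.

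Conditioning on a cluster is an idea from [SW], used qualitatively in the continuum in [BCL]. Section 4 adapts the sharpness argument of Duminil-Copin and Tassion [DT], with a ghost field as in [AB].

For Poisson processes we use the Mecke and Russo formulas, the BK inequality [vdB], and the following *Markov property*. In a Poisson process of sets with finite intensity, let $K$ be the union of a fixed set and the clusters meeting it. Given $K$, the sets avoiding $K$ form a Poisson process with the restricted intensity.

By scaling, we assume from now on that $D\subset B(0,1)$.

## 2. Networks and individual loops

### 2.1 Regularity

Write
$$U(z,s)=\{s<|x-z|<4s\},\qquad V(z,s)=\{2s\le|x-z|\le3s\}.$$
A set *crosses* an annulus if a connected subset of it meets both boundary circles. Effective conductance is denoted by $\operatorname{Cond}$.

A network is *$\delta$-regular*, with constant $p>0$, if edges meeting $B(0,100)$ have diameter at most $\delta$ and the following hold for $|z|\le20$ and $\delta\le s\le20$.

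- **(R1)** If $|z'-z|\le2s$, then from any point of $B(z,s)$, the process $X$ hits $B(z',s)$ before leaving $B(z,4s)$ with probability at least $p$.
- **(R2)** $p\le\operatorname{Cond}(\overline B(z,3s),B(z,4s)^c)\le1/p$.
- **(R3)** The loops in $V(z,s)$ that wind around $z$ have $\mu$-mass at least $p$.

Constants $C,c$ may depend on $\alpha$ and $p$. On a $\delta$-regular network, all scales below are assumed to exceed $C_0\delta$, with $C_0=C_0(p)$ large.

By iterating (R1), $X$ follows any fixed polygonal curve, placed at any scale and with any fixed relative precision, with probability bounded below. The same holds for its skeleton, the walk. Using a self-crossing curve and decreasing $p$, we obtain:

> **(2.1)** From any point of $V(z,s)$, with probability at least $p$, the process traces a circuit around $z$ in $V(z,s)$ before leaving $U(z,s)$.

Applying this in successive annuli gives a Beurling estimate:

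> **(2.2)** If $K$ crosses $\{s<|x-z|<S\}$, the process started in $B(z,s)$ leaves $B(z,S)$ before hitting $K$ with probability at most $C(s/S)^c$.

If $h\ge0$ is harmonic in $B(z,S)$ and $x,x'\in B(z,s)$, then
$$h(x)\ge(1-C(s/S)^c)\,h(x').\tag{2.3}$$
Indeed, by the maximum principle, $h\ge h(x')$ along a path from $x'$ to $B(z,S)^c$. Apply (2.2) to this path. This planar argument is standard; compare [YY].

Finally, let $\mathsf S,\mathsf T$ be disjoint vertex sets. Let $\tau_0=0$, and let $\tau_m$ be the walk's first visit to $\mathsf S$ after its first visit to $\mathsf T$ from time $\tau_{m-1}$ on. Rooting a loop uniformly at one of its passages from $\mathsf T$ to $\mathsf S$ gives, with $W$ the walk,
$$\int_{\gamma\text{ meets }\mathsf S\text{ and }\mathsf T}F\,d\mu=\sum_{m\ge1}\frac1m\sum_{x\in\mathsf S}E_x\big[F(W[0,\tau_m]);\,W_{\tau_m}=x\big].\tag{2.4}$$

### 2.2 Matching large loops

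Two whole-plane soups are *$(\varepsilon,\zeta)$-matched* if there is a partial bijection between their loops such that partners are within $\zeta$, and every loop in $B(0,2)$ of diameter at least $\varepsilon$ has a partner.

Theorem 1.1 of [LT], with $\theta=1$, couples the soup on $n^{-1}\mathbb Z^2$ with the Brownian soup. Except with probability $C/n$, it pairs the loops rooted in a fixed disc and of rescaled duration above $1/n$ (up to rounding) to within $Cn^{-1}\log n$. Gaussian tail bounds control the diameters of the shorter loops. Hence:

> **(2.5)** The discrete or cable soup on $n^{-1}\mathbb Z^2$ and the Brownian soup can be $(n^{-1/3},n^{-1/2})$-matched with probability at least $1-C/n$.

This lattice is $(C/n)$-regular with a universal $p$. Conditions (R1) and (R2) are classical, and (R3) follows from (2.5) by scaling and translation.

**Lemma 2.1.** *Assume (IP) and fix $\varepsilon,\zeta>0$. For large $n$, after multiplying its conductances by a constant, $G_n$ is $\zeta$-regular with a universal $p$. Its discrete or cable soup can be $(\varepsilon,\zeta)$-matched with the Brownian soup with probability at least $1-\varepsilon$.*

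Multiplying all conductances by a constant does not change the unparametrised soups.

*Proof.* **Conditions (R1) and (R2).** Condition (R1) follows from (IP) by compactness. So (2.3) holds at all fixed scales for large $n$.

Put $c_n(z;r,R)=\operatorname{Cond}(\overline B(z,r),B(z,R)^c)$. For $r<r'<R$, let $e$ be the equilibrium measure of $\overline B(z,r')$ in $B(z,R)$. Symmetry of the Green function gives
$$c_n(z;r,R)=\int P_x\big(X\text{ hits }\overline B(z,r)\text{ before }B(z,R)^c\big)\,e(dx).$$
By (IP), therefore, $c_n(z;r,R)/c_n(z;r',R)\to\log(R/r')/\log(R/r)$, locally uniformly in the parameters. The same argument changes the outer radius. Thus $c_n(z;r,R)\log(R/r)$ is independent of $r,R$ up to a factor $1+o(1)$. For $|z|\le20$ we also have
$$c_n(0;20,180)\le c_n(z;40,160)\le c_n(0;60,140).$$
Normalising $c_n(0;1,2)=1$ gives (R2).

**Convergence of the loop measures $\mu_n$.** Let $F$ be a bounded Lipschitz function, supported on loops in $B(0,3)$ of diameter at least $10a$, where $a>0$ is small. By a partition of unity we may assume that all these loops meet one disc $B(z,a/2)$. Apply (2.4) with $\mathsf S$ the vertices in $B(z,a)$ and $\mathsf T$ those outside $B(z,2a)$.

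Only vertices $x$ within one edge of $\partial B(z,a)$ contribute. For small $\theta$, divide them into angular sectors $A_i$ of diameter at most $\theta^2$. Choose $x_i\in A_i$ converging to the midpoint of the corresponding arc.

Deleting the walk's initial piece inside $B(x_i,\theta)$, and closing the path by a segment, changes $F$ by $O(\theta)$. By (2.3), the laws of the remaining path under $P_x$ and $P_{x_i}$, for $x\in A_i$, have density ratio $1+O(\theta^c)$. Summing over $x\in A_i$ gives
$$\mu_n(F)=\sum_{m,i}\frac1mE_{x_i}\big[F(W[0,\tau_m]);\,W_{\tau_m}\in A_i\big]+O(\theta^c)\,\Sigma_n(\theta),$$
where paths are closed by a segment and
$$\Sigma_n(\theta)=\sum_{m,i}\frac1mP_{x_i}\big(W_{\tau_m}\in A_i,\ W[0,\tau_m]\subset B(0,4)\big).$$

These series have geometric tails in $m$, uniformly in large $n$. Indeed, from $\mathsf T$ the walk leaves $B(0,4)$ before hitting $\mathsf S$ with probability bounded below. By the same comparison as above, $\Sigma_n(\theta)$ is within a factor $2$ of the mass of loops in $B(0,4)$ meeting $\mathsf S$ and $\mathsf T$. Using one fixed value of $\theta$ shows that this mass is bounded in $n$. The error is therefore $O(\theta^c)$.

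By (IP), the main term converges to a quantity defined by Brownian motion alone. Letting $\theta\to0$, we see that $\mu_n(F)$ has the same limit for every sequence satisfying (IP). As in [Pa], the square lattice identifies this limit as the Brownian loop measure of $F$.

Weak convergence of the intensities gives the coupling of the Poisson processes. Cable loops are uniformly close to their skeletons. Finally, loops in the interior of $V(z,s)$ winding around $z$ form an open set whose Brownian mass is a positive universal constant. Compactness in $(z,s)$ gives (R3). ∎

### 2.3 Stability of intersections

A *$\zeta$-perturbation* of a curve is any curve within $\zeta$ of it.

**Lemma 2.2.** *There is a universal $b\ge10$ such that the following holds for small $\varepsilon\le\operatorname{diam}D$ and $\zeta=\varepsilon^b$, with probability at least $1-C\varepsilon$. The Brownian loops in $B(0,2)$ of diameter at least $\varepsilon/2$ can be cut into at most $\varepsilon^{-9}$ arcs, with diameters in $[\varepsilon^4,\varepsilon]$, so that:*

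1. *if two non-consecutive arcs come within $2\zeta$ of each other, any $\zeta$-perturbations of them intersect;*
2. *if an arc comes within $2\zeta$ of $\partial D$, any $\zeta$-perturbation of it meets $\partial D$.*

*Proof.* The rooted loop measure is $(2\pi t^2)^{-1}dt\,dz$ times the bridge law. Except with probability $C\varepsilon$, all loops in question have duration in $[\varepsilon^3,\varepsilon^{-1}]$, and there are at most $\varepsilon^{-4}$ of them. The mass of this range of durations, with root in $B(0,2)$, is at most $C\varepsilon^{-3}$.

Cut each loop into $N=\lceil\varepsilon^{-4}\rceil$ arcs of equal duration. With its last arc removed, a bridge has density at most $N$ with respect to Brownian motion. By Gaussian tail and small-ball bounds, except with probability $C\varepsilon$, each arc has diameter at most $\varepsilon$ and each half-arc has diameter at least $\varepsilon^4$.

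Let $A$ be a fixed connected set of diameter at least $\varepsilon^4$. Stop a Brownian motion when it first comes within $2\zeta$ of $A$, at a point $y$. At each scale $s=4^i$ between $C\zeta$ and $\varepsilon^4/40$, it has a fixed chance to trace a self-crossing curve all of whose $\zeta$-perturbations separate the boundary circles of $U(y,s)$. So it does this before leaving $B(y,\varepsilon^4/10)$, except with probability $C(\zeta/\varepsilon^4)^c$. The set $A$ crosses these annuli. If $A$ is a curve, so do its $\zeta$-perturbations.

Apply this when the first half of an arc $B$ comes within $2\zeta$ of $A$, where $A$ is another arc or the connected set $\partial D$. The second half of $B$ is large enough that the exit from $B(y,\varepsilon^4/10)$ occurs within $B$.

To compare with Brownian motion, use the invariance of the loop measure under cyclic shifts. If $A$ and $B$ belong to the same loop, shift so that $A$ is first; then $B$ is not last. Otherwise condition on $A$ and shift so that $B$ is first. Time reversal handles the second half of $B$. By the Mecke formula, the total failure probability is at most $C\varepsilon^{-6}N^3(\zeta/\varepsilon^4)^c$. This is at most $C\varepsilon$ for large $b$. ∎

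**Lemma 2.3.** *Suppose a network soup and the Brownian soup are $(\varepsilon,\varepsilon^b)$-matched, and the conclusion of Lemma 2.2 holds. Then their restrictions to $D$ have finite subfamilies $\mathcal L',\mathcal B'$ that contain all loops of diameter at least $\varepsilon$ and are paired by the matching. The pairing preserves intersections, and $\mathbf d(\mathcal L',\mathcal B')\le C\varepsilon$.*

*Proof.* Take the pairs in which some member lies in $D$ and has diameter at least $\varepsilon$. By property 2, both members lie in $D$. Transfer the cutting into arcs through the matching. By property 1, two arcs intersect in one family exactly when they do in the other.

Given a closed path in one family, subdivide time so finely that the path moves by at most $\varepsilon$ in each interval and consecutive points lie on intersecting arcs. This is possible because there are finitely many arcs. Following the partner arcs gives a closed path within $C\varepsilon$ in the other family. ∎

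## 3. Clusters stay away from a rough boundary

A *continuum* is a compact connected set. For the cable soup we require it to lie in the network. For the discrete soup we require it to be a union of whole edges. Put
$$\psi(t)=\begin{cases}t^{c_*}&\text{if }\alpha<1/2,\\ (\log(e/t))^{-1/2}&\text{if }\alpha=1/2,\end{cases}$$
where $c_*=c_*(\alpha,p)\in(0,1]$ is determined in Section 4.

**Proposition 3.1.** *Consider the Brownian soup in $D$, or either soup in $D$ on a regular network. Let $K\subset B(0,3)$ be a continuum.*

*(a) If $K$ crosses $\{s<|x-z|<S\}$, where $S\le1$, the probability that a chain avoiding $K$ also crosses this annulus is at most $C(s/S)^c$.*

*(b) Let $\varepsilon\le w\le\min(1,\operatorname{diam}K)$. The probability that some chain avoiding $K$ has a point at distance at most $\varepsilon$ from $K$ and a point at distance at least $w$ from $K$ is at most*
$$C\,(\operatorname{diam}K/w)^2\,\psi(\varepsilon/w).$$

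It suffices to treat the cable soup in $B(0,2)$. If a skeleton avoids a union of whole edges, so does its cable loop, which gives the discrete case.

For the Brownian case, approximate $K$ by the boundaries of the squares of $n^{-1}\mathbb Z^2$ that meet it. Both events are witnessed by finite chains at positive distance from $K$. By (2.5) and Lemma 2.3, such a chain is approximated by a lattice chain with probability tending to one. The bounds therefore pass to the limit, after changing the radii by a factor $2$.

### 3.1 Two electrical inputs

For a closed subset $I$ of the network, identified to a point, let $\mathfrak n_I$ be the excursion measure of $X$ away from $I$. It is normalised by $\mathfrak n_I(\text{hit }Y)=\operatorname{Cond}(I,Y)$.

**Lupu's formula** ([L2, Lemmas 2.1 and 2.3], combined as in the proof of Proposition 2.4 there). *Let $I,J,F$ be disjoint closed subsets of a network, with $I,J$ nonempty, whose complement consists of finitely many segments. Take three independent processes:*

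- *the cable soup of intensity $1/2$ in that complement;*
- *a Poisson process $\mathcal E_I$ of intensity $u\mathfrak n_I$, restricted to excursions avoiding $J\cup F$;*
- *a Poisson process $\mathcal E_J$ of intensity $v\mathfrak n_J$, restricted to excursions avoiding $I\cup F$.*

*The probability that $\mathcal E_I$ and $\mathcal E_J$ meet each other or a common cluster is*
$$1-e^{-2H\sqrt{uv}},\qquad H=\mathfrak n_I(\text{hit }J\text{ before }F).\tag{3.1}$$

The case $F=\emptyset$ follows by attaching to $I$ an extra edge leading to a killing vertex.

**Lemma 3.2.** *Let $I,Y$ be disjoint closed sets whose union has bounded complement in the network. If both cross each of $k$ disjoint annuli $U(z_i,s_i)$, then $\operatorname{Cond}(I,Y)\ge p^3k$.*

*Proof.* Let $f$ equal $0$ on $I$ and $1$ on $Y$, and be harmonic elsewhere. The charge $e=-\Delta f$ on $Y$ is a positive measure of mass $\operatorname{Cond}(I,Y)$. Fix one annulus $U$, with middle part $V$ and Green operator $G_U$.

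For $x\in Y\cap V$, the Riesz decomposition of $f$ in $U\setminus I$ and (2.1) give
$$1=f(x)\le G_Ue(x)+P_x(X\text{ leaves }U\text{ before hitting }I)\le G_Ue(x)+1-p.$$
Thus $G_Ue\ge p$ on $Y\cap V$. Since $G_Ue$ is superharmonic, (2.1) gives $G_Ue\ge p^2$ throughout $V$.

Let $e_V$ be the equilibrium measure of $V$ in $U$. Its mass is at least $p$ by (R2), so
$$e(U)\ge\int G_Ue_V\,de=\int G_Ue\,de_V\ge p^3.$$
Sum over the annuli. ∎

### 3.2 The basic estimate

Fix a constant $M$ with $p^3(\log_4M-2)\ge1+1/p$, and let $k_0=\lceil2p^{-4}\rceil$.

**Lemma 3.3.** *Let $s\le S\le1/M$, and suppose $K$ meets both $B(z,2s)$ and $B(z,MS)^c$. Call a chain* long *if it avoids $K$ and meets both $B(z,3s)$ and $B(z,MS)^c$. Let $Z$ be the largest number of disjoint annuli $U(z_i,s_i)\subset B(z,3s)$, each crossed by $K$ and by some long chain. For $\alpha\le1/2$ and $k\ge k_0$,*
$$P(Z\ge k)\le C(s/S)^ck^{-1/2}.$$

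*Proof.* Set
$$I=K\cap\overline B(z,3s),\quad F=K\cap\{4s\le|x-z|\le3S\},\quad J=(K\setminus B(z,4S))\cup B(0,10)^c.$$
Our loops avoiding $K$ can be taken to be a subfamily of the soup in (3.1). By (R2),
$$\operatorname{Cond}(I,F\cup J)\le1/p,\qquad \operatorname{Cond}(J,F\cup I)\le1/p.$$
Excursions from $I$ reaching $\partial B(z,4s)$ have mass at most $1/p$. Hence (2.2) gives $H\le C(s/S)^c$.

A long chain $Y$ and the set $J$ both cross $U(z,4^iS)$ whenever $i\ge1$ and $4^{i+1}\le M$. By Lemma 3.2, the excursions from $J$ that hit $Y$ and avoid $F\cup I$ have mass
$$\operatorname{Cond}(J,Y\cup F\cup I)-\operatorname{Cond}(J,F\cup I)\ge1.$$

If $Z\ge k$, choose at most $k$ long chains witnessing this. In the same way, the excursions from $I$ that hit their union and avoid $F\cup J$ have mass at least $p^3k-1/p\ge p^3k/2$.

Take $u=1/k$ and $v=1$. Given a soup with $Z\ge k$, the process $\mathcal E_I$ hits one of these chains with probability at least $1-e^{-p^3/2}$. Then $\mathcal E_J$ hits that chain with probability at least $1-e^{-1}$. By (3.1), $P(Z\ge k)\le CHk^{-1/2}$. ∎

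*Proof of Proposition 3.1(a).* We may assume that $S/s$ is large. Apply Lemma 3.3 with $(4^{k_0}s,S/M)$ in place of $(s,S)$. A crossing chain is long and crosses $U(z,4^is)$ for $0\le i<k_0$, so $Z\ge k_0$. ∎

*Proof of Proposition 3.1(b) for $\alpha=1/2$.* We may assume that $\varepsilon/w$ is small. Put $s=S=w/(10M)$. Cover the $\varepsilon$-neighbourhood of $K$ by $C(\operatorname{diam}K/w)^2$ discs $B(z,s)$ centred on $K$.

Suppose a chain as in (b) has a point $y\in B(z,s)$ within $\varepsilon$ of $K$. The chain is then long. Both it and $K$ cross $U(y,4^i\varepsilon)$ whenever $i\ge0$ and $4^{i+1}\varepsilon\le2s$. So $Z\ge c\log(w/\varepsilon)$, and Lemma 3.3 applies. ∎

## 4. The polynomial bound for $\alpha<1/2$

We now prove Proposition 3.1(b) for $\alpha<1/2$. In this section all loops are cable loops in $B(0,2)$ avoiding $K$, and $\nu$ is their loop measure. We may assume that $\varepsilon/w$ is small.

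Let $s_j=2^{-j}w/10$, and let $j_*$ be the largest $j$ with $s_j\ge\varepsilon$. Divide $\Omega=\{\operatorname{dist}(\cdot,K)\le s_0\}$ into *levels*. Level $j<j_*$ is $\{s_{j+1}<\operatorname{dist}(\cdot,K)\le s_j\}$, and level $j_*$ is $\{\operatorname{dist}(\cdot,K)\le s_{j_*}\}$. Cut level $j$ into *cells* using a square grid of side $s_j$.

For a set $E$, let $|E|$ be the number of cells it meets. Let $N(E)$ be the larger of the number of levels it meets and the greatest number of cells it meets in one level. Then $|E|\le N(E)^2$. A set of diameter at most $s_j/4$ that meets level $j$ meets a bounded number of cells.

**Lemma 4.1.** *For every cell $Q$ and all $t$ larger than a constant,*
$$\nu(\gamma\text{ meets }Q,\ N(\gamma)\ge t)\le Ce^{-ct}.$$

*Proof.* Let $Q$ have level $j$. Such a loop has diameter at least $s_j/4$. Its skeleton therefore visits both $\mathsf S=B(y,\theta s_j)$ and $\mathsf T=B(y,s_j/20)^c$, for one of a bounded number of points $y\in Q$. Here $\theta$ is a constant so small that (2.3) gives density ratios at most $2$.

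A cable loop lies within $\delta$ of its skeleton. So in this proof, we count a cell as met by the walk if the walk comes within $\delta$ of it. The walk's initial piece before reaching $\mathsf T$ meets boundedly many cells. By (2.4) and (2.3), the mass for a given $y$ is at most
$$2\sum_{m\ge1}\max_xP_x\big(W[0,\tau_m]\text{ avoids }K,\ N(W[0,\tau_m])\ge t/2\big),$$
where $x$ ranges over the exit vertices of $B(y,s_j/20)$.

From such a vertex, the walk can with probability at least $c$ move outwards and trace a circuit in $V(y,s_j)$ without visiting $\mathsf S$. That circuit meets $K$. So the $m$-th term is at most $Ce^{-cm}$.

It is also at most $Ce^{-ct}$, for two reasons.

- To meet a level $i$ with $|i-j|\ge t/5$ and return to $\mathsf S$, the walk must at some stage increase its distance to $K$ by a factor $c2^{t/5}$ without hitting $K$. By (2.2), this has probability at most $Ce^{-ct}$.
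- At each visit to level $i$, the walk has probability at least $c$ to hit $K$ before moving a distance $5s_i$. In that range it meets boundedly many cells of level $i$. So the number of such cells met before hitting $K$ has an exponential tail. Sum over $|i-j|<t/5$.

Summing $C\min(e^{-cm},e^{-ct})$ over $m$ proves the lemma. ∎

For a set $E$, let $\mathcal C(E)$ be the union of $E$ and the clusters meeting it.

**Lemma 4.2.** *At intensity $1/2$, every cell satisfies $P(|\mathcal C(Q)|\ge t)\le Ct^{-c}$.*

*Proof.* Let $Q$ have level $j$, fix $y\in Q$, and let $\Lambda$ be large. Except with probability $C\Lambda^{-c}$,
$$\mathcal C(Q)\cap\Omega\subset B(y,8\Lambda s_j).$$
If $\Lambda s_j\le1$ and $K$ reaches distance $\Lambda s_j$ from $y$, this is Proposition 3.1(a). Otherwise the disc contains $\Omega$.

Put $s=s_j/(20M)$, and call level $i$ *fine* if $s_i\le s/2$. The disc meets at most $C\Lambda^2$ cells in levels that are not fine. Cover it by $C\Lambda^2$ discs $B(z,s)$.

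A chain from $Q$ to a point $x\in B(z,s)$ of a fine level $i$ has diameter at least $s_j/4$. It is therefore long in the sense of Lemma 3.3, with $S=s$. Both it and $K$ cross $U(x,4^ls_i)$ whenever $l\ge0$ and $4^{l+1}s_i\le2s$.

These concentric annuli show that at most $C(Z+1)$ fine levels are met in $B(z,s)$. If $m$ cells of one fine level are met there, at least $m/C$ of the annuli $U(x,s_i)$ are disjoint, so $m\le CZ$. Hence at most $C(Z+1)^2$ cells of fine levels are met in $B(z,s)$. By Lemma 3.3,
$$P(|\mathcal C(Q)|>C\Lambda^2k^2)\le C\Lambda^{-c}+C\Lambda^2k^{-1/2}.$$
Take $k=\lceil\Lambda^6\rceil$. ∎

*Proof of Proposition 3.1(b) for $\alpha<1/2$.* Replace each loop $\gamma$ by the set $\gamma\cap\Omega$, and form clusters using these sets. Both lemmas remain valid, and the levels met by any cluster form an interval. By monotone convergence we may discard loops below an arbitrarily small diameter, so that $\nu$ is finite. Write $E_\beta$ for expectation at intensity $\beta\nu$.

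**Step 1: a small derivative.** Fix a cell $Q$ and a small $\lambda>0$. Write $\mathcal C=\mathcal C(Q)$, and let $\mathcal C^\gamma$ be the same set after adding $\gamma$. By Lemma 4.2, for some $c_0\in(0,1)$,
$$g(\beta):=E_\beta[1-e^{-\lambda|\mathcal C|}]\le C\lambda^{c_0}\qquad(\beta\le1/2).$$
By the mean value theorem and Russo's formula, some $\beta\in[\alpha,1/2]$ satisfies
$$g'(\beta)=E_\beta\int\big(e^{-\lambda|\mathcal C|}-e^{-\lambda|\mathcal C^\gamma|}\big)\nu(d\gamma)\le C\lambda^{c_0}.\tag{4.1}$$

**Step 2: a good separating set.** For a set $h$ disjoint from $Q$, let $\mathcal C_h$ be $\mathcal C(Q)$ computed using only loops that avoid $h$. Put $\omega(\gamma)=N(\gamma)^2e^{\lambda N(\gamma)}$ and
$$\Psi(h)=E_\beta e^{\lambda|\mathcal C_h|},\qquad \Phi(h)=E_\beta\Big[e^{\lambda|\mathcal C_h|}\int_{\gamma\text{ meets }\mathcal C_h\text{ and }h}\omega\,d\nu\Big].$$
We claim that, for a constant $\lambda=\lambda(\alpha,p)$, some $h$ satisfies
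$$\Psi(h)\le8,\qquad\Phi(h)\le1/2.\tag{4.2}$$

Colour each cell green independently with probability $1-e^{-2\lambda}$. Let $\mathcal H$ be the union of the green cells and the clusters meeting them, and let $G=\{\mathcal H\cap Q=\emptyset\}$. Given the loops, $G$ has probability $e^{-2\lambda|\mathcal C|}$. So $P(G)\ge1/2$ for small $\lambda$.

By the Markov property, given $\mathcal H=h$ disjoint from $Q$, the set $\mathcal C$ has the law of $\mathcal C_h$. Therefore
$$E[\Psi(\mathcal H);G]=E_\beta e^{-\lambda|\mathcal C|}\le1.$$

Next, $G$ holds and $\gamma$ meets both $\mathcal C$ and $\mathcal H$ exactly when $\mathcal C^\gamma$ meets a green cell and $\mathcal C$ does not. Hence
$$\begin{aligned}E[\Phi(\mathcal H);G]&=E_\beta\int\omega(\gamma)\,e^{\lambda|\mathcal C|}\big(e^{-2\lambda|\mathcal C|}-e^{-2\lambda|\mathcal C^\gamma|}\big)\nu(d\gamma)\\&\le2E_\beta\int\omega(\gamma)\big(e^{-\lambda|\mathcal C|}-e^{-\lambda|\mathcal C^\gamma|}\big)\nu(d\gamma).\end{aligned}$$
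By (4.1), loops with $N(\gamma)\le L$ contribute at most $CL^2e^{\lambda L}\lambda^{c_0}$. By Lemma 4.1, summed over the cells met by $\mathcal C$, the others contribute at most
$$Ce^{-cL}E_\beta\big[|\mathcal C|e^{-\lambda|\mathcal C|}\big]\le C\lambda^{-1}e^{-cL}.$$
Take $L=\lambda^{-c_0/3}$, and fix $\lambda$ so small that the total is at most $1/16$. Then $E[\Psi(\mathcal H)/8+2\Phi(\mathcal H);G]\le1/4<P(G)$, which proves (4.2). By monotonicity, (4.2) also holds at intensity $\alpha$.

**Step 3: iteration.** Let $T$ be level $j_*$, let $j(Q)$ be the level of $Q$, and set
$$f(Q)=e^{\lambda(j_*-j(Q))}P_\alpha(\mathcal C(Q)\text{ meets }T).$$
Take $h$ as in (4.2). If $\mathcal C_h$ meets $T$, then $|\mathcal C_h|\ge j_*-j(Q)$. This event contributes at most $8$ to $f(Q)$.

Otherwise, a chain of distinct loops from $Q$ to $T$ has a first loop $\gamma$ meeting $h$. The earlier loops witness that $\gamma$ meets $\mathcal C_h$. The later loops witness that $\mathcal C(Q')$ meets $T$, for some cell $Q'$ met by $\gamma$. By Mecke and BK, this case has probability at most
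$$\alpha\int_{\gamma\text{ meets }h}P_\alpha(\gamma\text{ meets }\mathcal C_h)\sum_{Q'\text{ met by }\gamma}P_\alpha(\mathcal C(Q')\text{ meets }T)\,\nu(d\gamma).$$
When $\gamma$ meets $\mathcal C_h$, we have $j(Q')-j(Q)\le|\mathcal C_h|+N(\gamma)$. So (4.2) gives $f(Q)\le8+\frac12\max f$. There are finitely many cells, hence $\max f\le16$.

A chain as in Proposition 3.1(b) contains a path in $\Omega$ from level $0$ to $T$. Level $0$ has at most $C(\operatorname{diam}K/w)^2$ cells. The required probability is thus at most $C(\operatorname{diam}K/w)^2e^{-\lambda j_*}$. This proves (b) with $c_*=\min(1,\lambda/\log2)$. ∎

## 5. Removing the small loops

In Lemmas 5.1–5.3, $\mathcal L$ is any of the soups in Proposition 3.1. Fix $\varepsilon<\rho$, with $\rho$ small. Call a loop *big* if its diameter is at least $\rho$. Let $\mathcal S$ consist of the other loops, and let $\mathcal M\subset\mathcal S$ consist of those of diameter at least $\varepsilon$.

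**Lemma 5.1.** *With probability at least $1-C\rho$, every chain of $\mathcal S$ has diameter at most $\sqrt\rho$.*

*Proof.* Put $s=L\rho$, with $L$ a large constant. Call $z\in s\mathbb Z^2$ *bad* if a chain of $\mathcal S$ joins $B(z,s)$ to $B(z,4s)^c$. This depends only on the loops in $B(z,5s)$.

Let $K$ be a circuit around $z$ in $V(z,s)$; on a network it exists by (R3). The loops of such a chain that precede the first one meeting $K$ form a chain avoiding $K$. It has a point at distance at least $s$ from $K$ and a point within $\rho$ of $K$. By Proposition 3.1(b), $z$ is bad with probability at most $C\psi(1/L)$.

A chain of diameter above $\sqrt\rho$ yields a self-avoiding path of at least $c\sqrt\rho/s$ bad sites, with diagonal steps allowed. For large $L$, the Peierls argument for finitely dependent percolation bounds the probability of this by $Cs^{-2}e^{-c\sqrt\rho/s}\le C\rho$. ∎

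Two sets are *joined by* a family of loops if they intersect or both meet one chain of that family.

**Lemma 5.2.** *Let $\varepsilon\le w\le a\le\rho$. Let $A,B\subset D$ be fixed continua of diameter at least $a$, with $\operatorname{dist}(B,\partial D)\ge a$. The probability that they are joined by $\mathcal S$ but not by $\mathcal M$ is at most*
$$C(w/a)^c+Cw^{-2}\psi(\varepsilon/w).$$

*Proof.* Let $K$ be the union of $A$ and the clusters of $\mathcal M$ meeting $A$. On the event in question, $K\cap B=\emptyset$.

*Case 1: $\operatorname{dist}(K,B)\le w$.* Define $K'$ like $K$, using only loops of $\mathcal M$ that avoid $B$. On our event, $K=K'$ and no loop of $\mathcal M$ meets both $K'$ and $B$. The loops meeting $B$ are independent of $K'$.

Given $K'$, choose $y\in B$ within $w$ of it. Both sets cross each annulus $U(y,4^iw)\subset B(y,a/2)$ with $i\ge0$. A loop winding around such an annulus belongs to $\mathcal M$ and meets both sets. By (R3), or by scale invariance in the Brownian case, the probability that there is no such loop is at most $C(w/a)^c$.

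*Case 2: $\operatorname{dist}(K,B)>w$.* Follow a chain of $\mathcal S$ from $B$ to $A$, and consider its first loop $\gamma$ meeting $K$. If $\gamma\in\mathcal M$, then $\gamma\subset K$, so its predecessor or $B$ would meet $K$. This is impossible, so $\operatorname{diam}\gamma<\varepsilon$.

The preceding loops thus form a nonempty chain that avoids $K$, meets $B$, and comes within $\varepsilon$ of $K$. Given $K$, the loops of $\mathcal S$ avoiding $K$ are Poisson with the restricted intensity. Proposition 3.1(b) bounds the conditional probability by $Cw^{-2}\psi(\varepsilon/w)$. ∎

**Lemma 5.3.** *Suppose the big loops are cut into finitely many arcs of diameter at most $2\rho$. Suppose that the conclusion of Lemma 5.1 holds, and that any two arcs joined by $\mathcal S$ are joined by $\mathcal M$. Then every subfamily $\mathcal L'\subset\mathcal L$ containing all loops of diameter at least $\varepsilon$ satisfies $\mathbf d(\mathcal L,\mathcal L')\le4\sqrt\rho$.*

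*Proof.* Two big loops are in the same cluster of $\mathcal L$ exactly when they are in the same cluster of $\mathcal L'$. This pairs the clusters containing a big loop, with $\mathcal C'\subset\mathcal C$. All other clusters have diameter at most $\sqrt\rho$.

Let $\pi$ be a closed path in $\mathcal C$. It lies in a chain, which we may assume contains a big loop. Split the union of the loops of $\mathcal S$ in this chain into connected components, called *blobs*. Each blob meets an arc and has diameter at most $\sqrt\rho$.

Choose a cyclic subdivision $(t_i)$ so fine that $\pi$ moves by at most $\sqrt\rho$ in each interval, and consecutive points $\pi(t_i)$ lie in arcs or blobs that intersect. If $\pi(t_i)$ is assigned to an arc, call that arc $A_i$. If it is assigned to a blob, let $A_i$ be an arc meeting the blob.

Distinct blobs are disjoint, so $A_i$ and $A_{i+1}$ are joined by $\mathcal S$, and hence by $\mathcal M$. They therefore lie in a path-connected subset of $\mathcal C'$ of diameter at most $\sqrt\rho+4\rho$. Concatenating paths in these subsets gives a closed path in $\mathcal C'$ within $3\sqrt\rho+4\rho\le4\sqrt\rho$ of $\pi$. ∎

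**Proposition 5.4.** *Let $\varepsilon$ be small and $\zeta=\varepsilon^b$. Suppose a network is $\zeta$-regular, and its discrete or cable soup is $(\varepsilon,\zeta)$-matched with the Brownian soup with probability at least $1-\varepsilon$. Then their restrictions to $D$ satisfy $\mathbf d(\mathcal L,\mathcal B)\le C\psi(\varepsilon)^c$ outside an event of probability $C\psi(\varepsilon)^c$.*

*Proof.* For a large constant $b_1>b$, set
$$\rho=\psi(\sqrt\varepsilon)^{1/(19+2b_1)},\qquad a=\rho^b,\qquad w=\rho^{b_1}.$$
Since $\psi(t)\ge t$, we have $w\ge\sqrt\varepsilon$. We may assume $\operatorname{diam}D\ge\rho$, as the claim is otherwise trivial.

For either soup in $D$, let $E$ be the event that its big loops can be cut into at most $\rho^{-9}$ arcs, with diameters in $[a,2\rho]$ and at distance at least $a$ from $\partial D$. For the discrete soup, the cuts must be at vertices.

Apply Lemma 2.2 with $\rho$ in place of $\varepsilon$, and transfer the arcs through the matching, moving cuts to vertices if needed. Property 2 keeps the relevant Brownian loops at distance above $2a$ from $\partial D$. Since $\zeta\ll a$, we get $P(E)\ge1-C\rho$ for both soups.

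The event $E$ depends only on the big loops of the soup in question. On $E$, choose a cutting as a function of those loops alone. It is then independent of $\mathcal S$. By Lemmas 5.1 and 5.2, the hypotheses of Lemma 5.3 fail with probability at most
$$C\rho+C\rho^{-18}\big(\rho^{c(b_1-b)}+\rho^{-2b_1}\psi(\sqrt\varepsilon)\big)\le C\rho,$$
provided $b_1$ is large enough.

Now apply Lemma 2.2 at scale $\varepsilon$, and take $\mathcal L',\mathcal B'$ from Lemma 2.3. Outside an event of probability $C\rho$,
$$\mathbf d(\mathcal L,\mathcal B)\le\mathbf d(\mathcal L,\mathcal L')+\mathbf d(\mathcal L',\mathcal B')+\mathbf d(\mathcal B',\mathcal B)\le8\sqrt\rho+C\varepsilon.\qquad∎$$

**Proof of Theorem A.** Use (2.5) and Proposition 5.4 with $\varepsilon=n^{-1/(2b)}$. ∎

**Proof of Theorem C(1).** By Lemma 2.1, Proposition 5.4 applies to $G_n$ with some sequence $\varepsilon_n\to0$. ∎

## 6. Outer boundaries

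The *filling* of a cluster $\mathcal C$ is the complement of the unbounded component of $\mathbb C\setminus\overline{\mathcal C}$. Its boundary is the outer boundary of $\mathcal C$. Let $\operatorname{sd}_{\mathcal C}$ be the signed distance to this boundary, positive inside.

Almost surely, every closed disc in the interior of the filling is surrounded, with nonzero winding number, by a closed path in $\mathcal C$. This is clear for discrete clusters. Cable clusters are the components of the set where the occupation field is positive [L1]. That field has no isolated zeros, and compact subsets of a cluster are covered by finitely many loops. For Brownian clusters the claim follows from [BCL, Theorem 4.1]: every cluster has finite subclusters whose exteriors converge to its exterior in Hausdorff distance.

**Lemma 6.1.** *If $d(\mathcal C,\mathcal C')<r$, then $|\operatorname{sd}_{\mathcal C}-\operatorname{sd}_{\mathcal C'}|\le3r$ everywhere. In particular, the outer boundaries are within Hausdorff distance $3r$.*

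*Proof.* Put $t=\operatorname{sd}_{\mathcal C}(x)$. If $t>r$, then for each $t'\in(r,t)$ a closed path in $\mathcal C$ winds around $\overline B(x,t')$. Its approximation in $\mathcal C'$ winds around $B(x,t'-r)$. So $\operatorname{sd}_{\mathcal C'}(x)\ge t-r$.

If $t\le r$, then $\operatorname{dist}(x,\mathcal C')\le|t|+r$, so $\operatorname{sd}_{\mathcal C'}(x)\ge-|t|-r\ge t-3r$. Now exchange the two clusters. ∎

**Proof of Corollary B.** Take $\Delta_n$ from Theorem A. Put $R=2\max|z_i|$, $L=\lceil\Delta_n^{-1/2}\rceil$ and $r=2L\Delta_n$.

Apply Proposition 3.1(a), rescaled, in arbitrarily large half-discs, with $K$ a real segment. Except with probability $CL^{-c}$, every cluster of either soup that meets $B(0,R)$ stays in $B(0,L/2)$. This includes all clusters surrounding some $z_i$. We may therefore work in $\mathbb H\cap B(0,L)$. There, Theorem A gives a coupling with $\mathbf d<r$, except with probability $\Delta_n$.

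By scale invariance and independence in disjoint annuli, except with probability $Cr^c$, each $z_i$ has:

- a Brownian loop surrounding $B(z_i,r^{1/4})$;
- a Brownian loop in $B(z_i,r^{1/2})$ surrounding $B(z_i,4r)$.

The first loop ensures that the outermost cluster around $z_i$ has diameter at least $r^{1/4}$ in both soups. A Brownian cluster of diameter above $2r^{1/2}$ either contains the second loop or avoids $B(z_i,4r)$. In both cases $|\operatorname{sd}(z_i)|\ge4r$. By Lemma 6.1, such a cluster surrounds $z_i$ exactly when its partner does. Hence the same pairs of points share a contour.

The fillings of the clusters surrounding $z_i$ are nested, so the outermost one has the largest signed distance function. Comparing each outermost cluster with the partner of the other shows that their signed distance functions differ by at most $3r$. All errors are bounded by $C\Delta_n^c$, which has the required form. ∎

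**Proof of Theorem C(2).** Realise the couplings with a common Brownian soup. Suppose the assertion fails with probability at least $\eta>0$ along a subsequence. Passing to a further subsequence, we may assume that almost surely $\mathbf d(\mathcal L_n,\mathcal B)\to0$ and the loop matchings hold for all large $n$.

By Lemma 5.1, there are $k_1$ and $k_n\to\infty$ such that the following has probability at least $1-\eta/2$:

> **(6.1)** For $k_1\le k\le k_n$, every chain of loops of $\mathcal L_n$ with diameters below $4^{-k}$ has diameter at most $2^{-k}$.

With positive probability, there are then infinitely many $n$ for which (6.1) holds and the assertion fails. Fix such an outcome and such a sequence of $n$. We show that the assertion holds for large $n$, a contradiction.

By Lemma 5.1, only finitely many Brownian clusters exceed any given diameter. So it suffices to show that nesting is preserved and that each outermost boundary converges. Write $\mathcal C_n$ for the partner of a Brownian cluster $\mathcal C$.

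*Nesting.* Given $\mathcal C\ne\mathcal C'$, choose $x\in\mathcal C$ surrounded by a circuit of $\mathcal C$ of diameter less than $\operatorname{diam}\mathcal C'$. Then $x\notin\overline{\mathcal C'}$, so $\operatorname{sd}_{\mathcal C'}(x)\ne0$. Its sign tells whether $\mathcal C'$ surrounds $\mathcal C$. By Lemma 6.1, the partners are in the same relation for large $n$.

*Convergence as curves.* Let $\mathcal C$ be outermost. By [SW], its filling is the closure of a Jordan domain $O$. Let $F_n$ be the filling of $\mathcal C_n$. By Lemma 6.1, $F_n\to\overline O$ in Hausdorff distance, each compact subset of $O$ eventually lies in $F_n$, and the exteriors converge in the Carathéodory sense.

By [Po, Corollary 2.4], applied after an inversion, the exterior Riemann maps converge uniformly up to the boundary if the $F_n$ are uniformly locally connected. Their boundary values parametrise the outer boundaries. It remains to show that points $x_n,y_n\in F_n$ converging to the same point $x$ can be joined in $F_n$ by arbitrarily small connected sets, along a subsequence.

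This is clear if $x\in O$, so let $x\in\partial O$. A short path in $F_n$ joins $x_n$ to $\mathcal C_n$, so we may assume $x_n\in\mathcal C_n$. Fix a large $k$. By (6.1), a connected subset of $\mathcal C_n$ of diameter at most $2^{-k}$ joins $x_n$ to a loop of diameter at least $4^{-k}$. Along a subsequence, these loops converge to a Brownian loop $\gamma\subset\overline O$, and the parameters of the attachment points converge.

Every arc of $\gamma$ contains arbitrarily small simple closed curves, so no arc lies in the Jordan curve $\partial O$. Hence an arbitrarily short arc at the limiting attachment point contains a point $x'\in O$. A neighbourhood of $x'$ eventually lies in $F_n$. Thus $x_n$ is joined to $x'$ within $F_n\cap B(x,2^{1-k})$. Likewise, $y_n$ is joined within this set to some $y'\in O$.

A Jordan domain is uniformly locally connected. So $x'$ and $y'$ are joined by a path in $O$ whose diameter tends to $0$ as $k\to\infty$. For fixed $k$, this path eventually lies in $F_n$. This proves uniform local connectedness and completes the proof. ∎
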